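\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\term}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\title{Radial potentials, crossings and centers of convex bodies}
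\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $k$-center of a convex body is a maximum point of the convolution of its indicator function with a radially decreasing kernel $k$. Sakata asked whether every axially symmetric convex body, and more generally every convex body, has a unique $k$-center. We answer both questions for the class of all kernels with continuous negative derivative. The center is unique for every planar convex body, even if distances are measured in an arbitrary norm, and for every convex body of revolution in any dimension. In both cases we show that all critical points are nondegenerate maxima, by pairing the points where the boundary of the body, or of its meridian section, crosses a circle.

In contrast, in every dimension at least three we construct convex polytopes with arbitrarily many centers, for kernels that are sums of two Gaussians.
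\end{abstract}

\maketitle

\section{Introduction}

The potential of a convex body $K\subseteq\R^n$ with respect to a decreasing kernel $k$,
\[
V(x)=\int_K k(|y-x|)\,dy\,,
\]
appears throughout convex geometry and potential theory, and its maximum points are called the \emph{$k$-centers} of $K$. The kernel $-r^2$ gives the centroid, the Gaussian kernel gives the hot spot of the heat flow, and the Newtonian kernel gives the gravitational center. The power kernels
\begin{equation}\label{eq:power}
k(r)=\sign(n-\alpha)\,r^{\alpha-n}\quad(0<\alpha\neq n)\,,\qquad k(r)=-\log r\quad(\alpha=n)
\end{equation}
lead to the radial centers of Moszy\'nska \cite{Mos} and the $r^{\alpha-n}$-centers of O'Hara \cite{OH}. Centers always exist, and the basic problem is whether they are unique.

The known positive answers come from concavity. If $k(r)r^{n-1}$ is positive and decreasing, then $V$ is concave on $K$ \cite{Mos,HMP}. For Gaussian and suitable power-concave kernels, $V$ is log-concave or power-concave \cite{BL,OS}. For the kernels \eqref{eq:power}, uniqueness holds if $\alpha\leq1$ or $\alpha\geq n+1$ \cite{Mos,OH}. Larger orders $\alpha>1$ were also considered in \cite{Her}, with an argument that contains an error according to \cite{Sak}. There are further results for nearly spherical bodies \cite{OH2} and for axially symmetric planar bodies \cite{SakAngle}. In general, however, $V$ is not concave on $K$, even for a triangle \cite[Remark 3.13]{OH}.

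The closest earlier work is due to Sakata \cite{Sak}, who studied concavity on the \emph{minimal unfolded region}, or \emph{heart}, of $K$ \cite{OH,BMS}. This is a smaller convex set that contains all centers. Assuming that $k'(r)/r$ is increasing, he proved uniqueness for non-obtuse triangles, and for bodies of revolution whose cross-sectional volume is a concave function along the axis. The latter class excludes circular cones in $\R^3$. He left two questions as a conjecture, allowing for additional conditions on the kernel should they be necessary \cite[Remark 4.4]{Sak}:
\begin{enumerate}[label=(Q\arabic*)]
\item Does every axially symmetric convex body have a unique $k$-center?
\item Does every convex body have a unique $k$-center?
\end{enumerate}

We answer both questions for the class of \emph{admissible} kernels, meaning that $k$ has a continuous negative derivative on $(0,\infty)$ and the integral defining $V$ converges. We begin with (Q2) in the plane, where the Euclidean structure turns out to play no role.

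\begin{maintheorem}[Theorem \ref{thm:plane}]\label{thm:A}
Let $K\subseteq\R^2$ be a convex body, $N$ a norm and $k$ an admissible kernel. Then $V(x)=\int_Kk(N(y-x))\,dy$ has exactly one local maximum point. It is the only critical point of $V$ in the interior of $K$, and it is nondegenerate.
\end{maintheorem}

We do not look for a region where $V$ is concave, but examine the Hessian at critical points only. It is an integral over radii $R$ of finite sums, indexed by the points where $\partial K$ crosses the circle of radius $R$. These points can be paired in two ways, along the arcs of $\partial K$ inside the circle or along those outside. We show that either one of the pairings writes the sum as a sum of semidefinite forms, or there is a direction in which $V$ increases, whatever the kernel. Hence every critical point is a nondegenerate maximum, and there can be only one.

A different pairing of the crossings gives an affirmative answer to (Q1).

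\begin{maintheorem}[Theorem \ref{thm:revolution}]\label{thm:B}
Every convex body of revolution in $\R^n$, $n\geq2$, has a unique $k$-center for every admissible kernel $k$.
\end{maintheorem}

Without symmetry, the plane is the last dimension in which (Q2) has an affirmative answer for all admissible kernels.

\begin{maintheorem}[Theorem \ref{thm:many}]\label{thm:C}
For all $n\geq3$ and $M\geq2$, there exist a convex polytope $K\subseteq\R^n$ and a kernel $k$, equal to a positive combination of two Gaussians, such that $K$ has at least $M$ distinct $k$-centers.
\end{maintheorem}

The kernels in Theorem \ref{thm:C} are smooth and $k'(r)/r$ is increasing, so they satisfy the hypotheses of Sakata's uniqueness theorems. Theorem \ref{thm:C} does not decide uniqueness for the particular kernels \eqref{eq:power} in dimension $n\geq3$, see Section \ref{subsec:limitations}.

Our results also have a probabilistic reading. On the line, Ibragimov \cite{Ibr} proved that convolution with a log-concave density preserves unimodality. In the plane, convexity of superlevel sets is not preserved, by an example of Sherman \cite{She}. Theorem \ref{thm:A} implies that convolving a radially nonincreasing density with the uniform density on a planar convex body still gives \emph{connected} superlevel sets (Corollary \ref{cor:connected}). The uniform density cannot be replaced by a log-concave one (Remark \ref{rk:logconcave}).

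Section \ref{sec:potentials} collects formulas for the derivatives of $V$ and two lemmas on the location of its local maxima. Section \ref{sec:plane} treats the plane: crossings are introduced in Section \ref{subsec:crossings}, the Hessian and the gradient are analysed in Sections \ref{subsec:hessian} and \ref{subsec:gradient}, and Theorem \ref{thm:A} is proved in Section \ref{subsec:main}. Section \ref{sec:higher} contains the proofs of Theorems \ref{thm:B} and \ref{thm:C}.

\section{Radial potentials and their derivatives}\label{sec:potentials}

Here we gather the facts that hold in every dimension. After fixing notation in Section \ref{subsec:notation}, we differentiate the potential in Section \ref{subsec:kernels} and rule out certain points as local maxima in Section \ref{subsec:location}.

\subsection{Notational conventions}\label{subsec:notation}
We write $\ip{\cdot}{\cdot}$ and $|\cdot|$ for the Euclidean scalar product and norm. A \term{convex body} $K\subseteq\R^n$ is a compact convex set with nonempty interior $\intt(K)$, and we always assume $n\geq2$. Its outer unit normal $\nu$ exists almost everywhere with respect to the surface measure $dS$ on $\partial K$.

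Throughout, $N$ is a norm on $\R^n$ with closed unit ball $B$. The gradient $\nabla N$ exists in almost every direction, is bounded, and is continuous on the set where it exists. As $\ip{\nabla N(y)}{y}=N(y)$, there is $c_N>0$ such that
\begin{equation}\label{eq:acute}
\text{the angle between $y$ and $\nabla N(y)$ is at most }\tfrac\pi2-c_N\,.
\end{equation}

Let $r$ be a Lipschitz function on a compact interval, and let $Z$ be a null set containing the endpoints and the points where $r$ is not differentiable. We call a value $R$ \term{generic} if $r^{-1}(R)$ is finite, is disjoint from $Z$, and contains no zero of $r'$. By the area formula \cite[Section 3.3]{EG}, almost every $R$ is generic, and every integrable function $g$ satisfies
\begin{equation}\label{eq:area}
\int_{\{r'\neq0\}}g(\theta)\,d\theta=\int_{\R}\ \sum_{\theta\in r^{-1}(R)}\frac{g(\theta)}{|r'(\theta)|}\,dR\,.
\end{equation}

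\subsection{Admissible kernels}\label{subsec:kernels}

\begin{definition}
A function $k\colon(0,\infty)\to\R$ of class $C^1$ is an \term{admissible kernel} if $k'<0$ and $\int_0^1|k(r)|\,r^{n-1}dr<\infty$. It is \term{tame} if, in addition, $k'$ is bounded near $0$. The \term{potential} of a convex body $K$ is the continuous function
\[
V(x)\coloneqq\int_Kk(N(y-x))\,dy\,,\qquad x\in\R^n\,.
\]
When $N$ is the Euclidean norm, the global maximum points of $V$ are the \term{$k$-centers} of $K$.
\end{definition}

The potential attains its maximum, since its values far from $K$ are smaller than its values on $K$.

To remove the singularity of $k$, for $\delta>0$ we define a tame kernel $k_\delta$ by requiring that $k_\delta=k$ on $[\delta,\infty)$ and $k_\delta'=\max\{k',k'(\delta)\}$ on $(0,\delta]$. Let $V_\delta$ be the corresponding potential. The difference $k-k_\delta$ is nonnegative and vanishes on $[\delta,\infty)$. In particular,
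\begin{equation}\label{eq:truncation}
V-V_\delta\text{ is constant on }\{x: x+\delta B\subseteq K\}\text{ and zero on }\{x:(x+\delta B)\cap K=\varnothing\}\,.
\end{equation}

For the Euclidean norm and piecewise smooth boundaries, the following formulas can be found in \cite{OH} and \cite[Proposition 2.1]{Sak}.

\begin{lemma}\label{lem:derivatives}
Let $k$ be an admissible kernel.
\begin{enumerate}[label=(\roman*)]
\item If $k$ is tame, then $V$ is of class $C^1$ on $\R^n$ and
\[
\nabla V(x)=-\int_Kk'(N(y-x))\,\nabla N(y-x)\,dy\,.
\]
\item $V$ is of class $C^2$ on $\intt(K)$, and for $x\in\intt(K)$ and $e\in\R^n$,
\begin{align}
\nabla V(x)&=-\int_{\partial K}k(N(y-x))\,\nu\,dS\,,\label{eq:gradient}\\
\ip{\Hess(V)(x)\,e}{e}&=\int_{\partial K}k'(N(y-x))\,\ip{\nabla N(y-x)}{e}\,\ip{\nu}{e}\,dS\,.\label{eq:hessian}
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
If $k$ is tame, then $k\circ N$ is locally Lipschitz. The convolution of its locally bounded gradient with the indicator function of $K$ is continuous, which gives (i). By \eqref{eq:truncation}, it suffices to prove (ii) for tame kernels. Then \eqref{eq:gradient} follows from (i) and the divergence theorem. For $x\in\intt(K)$, the gradient $\nabla N(y-x)$ exists for almost every $y\in\partial K$. Dominated convergence thus gives \eqref{eq:hessian} and its continuity in $x$.
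\end{proof}

\subsection{Locating local maxima}\label{subsec:location}

\begin{lemma}\label{lem:escape}
Let $x\notin\intt(K)$. Suppose there is $z\in\R^n$ such that $x+z\in\intt(K)$ and $\ip{\nabla N(y-x)}{z}\geq0$ for almost every $y\in K$. Then
\[
\liminf_{t\to0^+}\frac{V(x+tz)-V(x)}{t}>0\,.
\]
In particular, $x$ is neither a local maximum point nor a critical point of $V$.
\end{lemma}
\begin{proof}
By \eqref{eq:acute}, we have $\ip{\nabla N(y-x)}{z}>0$ for almost every $y$ near $x+z$. Hence $\ip{\nabla V_\delta(x)}{z}>0$ for every $\delta>0$, by Lemma \ref{lem:derivatives}(i). Choose $\delta$ with $x+z+\delta B\subseteq K$ and let $A\coloneqq K\cap(x+\delta B)$. By convexity, $A+tz\subseteq K$ for $t\in[0,1]$. As $k-k_\delta\geq0$,
\[
(V-V_\delta)(x+tz)\geq\int_{A+tz}(k-k_\delta)(N(y-x-tz))\,dy=(V-V_\delta)(x)\,,
\]
and the statement follows.
\end{proof}

The next lemma is the simplest case of the reflection argument used in \cite{OH,BMS,Sak}.

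\begin{lemma}\label{lem:reflection}
Let $N$ be the Euclidean norm, let $e$ be a unit vector, and assume that $K$ is symmetric with respect to the hyperplane $e^\perp$. Then all local maximum points and all critical points of $V$ lie in $e^\perp$.
\end{lemma}
\begin{proof}
Fix $x\in e^\perp$. Every chord of $K$ parallel to $e$ has the form $y+[-a,a]e$ with $y\in e^\perp$. If $a>0$ and $d\coloneqq|y-x|>0$, then the contribution of this chord to $V(x+te)$ has derivative
\[
k\big(\sqrt{d^2+(t+a)^2}\,\big)-k\big(\sqrt{d^2+(t-a)^2}\,\big)
\]
with respect to $t$, and this is negative for $t>0$. Hence $t\mapsto V(x+te)$ is strictly decreasing for $t>0$, and by Fatou's lemma its derivative is negative wherever it exists. The case $t<0$ is symmetric.
\end{proof}

\section{Planar convex bodies}\label{sec:plane}

In this section $n=2$ and the norm $N$ is arbitrary. Neither $K$ nor $B$ is assumed to be smooth or strictly convex. In Sections \ref{subsec:crossings} to \ref{subsec:gradient} we study $V$ at a fixed interior point of $K$, which we take as the origin. The global conclusions are drawn in Section \ref{subsec:main}.

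\subsection{Crossings and arcs}\label{subsec:crossings}
Let $u(\theta)\coloneqq(\cos\theta,\sin\theta)$. Let $y(\theta)\in\partial K$ and $b(\theta)\in\partial B$ be the boundary points in the direction $u(\theta)$, and put
\[
r(\theta)\coloneqq N(y(\theta))\,,\qquad\text{so that}\qquad y(\theta)=r(\theta)\,b(\theta)\,.
\]
These functions are Lipschitz and $2\pi$-periodic. For all but countably many $\theta$, the bodies $K$ and $B$ have unique outer unit normals at $y(\theta)$ and $b(\theta)$. We write them as $u(\kappa(\theta))$ and $u(\beta(\theta))$ respectively, with $\kappa(\theta),\beta(\theta)\in(\theta-\frac\pi2,\theta+\frac\pi2)$. By convexity, $\kappa$ and $\beta$ are nondecreasing. Moreover, $\kappa(\theta+2\pi)=\kappa(\theta)+2\pi$ and, as $B=-B$,
\begin{equation}\label{eq:symmetry}
b(\theta+\pi)=-b(\theta)\,,\qquad\beta(\theta+\pi)=\beta(\theta)+\pi\,.
\end{equation}
At these angles, $y'=|y'|\,u(\kappa+\frac\pi2)$ and $b'=|b'|\,u(\beta+\frac\pi2)$ are nonzero. Therefore, for every $\psi\in\R$,
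\begin{equation}\label{eq:linear}
\ip{u(\psi)}{y}'=|y'|\sin(\psi-\kappa)\,,\qquad\ip{u(\psi)}{b}'=|b'|\sin(\psi-\beta)\,,
\end{equation}
and
\begin{equation}\label{eq:rprime}
r'=|\nabla N(y)|\,|y'|\sin(\beta-\kappa)\,.
\end{equation}
We include the countably many excluded angles in the null set $Z$ of Section \ref{subsec:notation}.

\begin{definition}
Let $R$ be a generic value of $r$. A \term{crossing} at level $R$ is an angle $\theta$ with $r(\theta)=R$. The open interval between two consecutive crossings is an \term{inner arc} if $r<R$ on it, and an \term{outer arc} if $r>R$ on it.
\end{definition}

Inner and outer arcs alternate. By \eqref{eq:rprime},
\begin{equation}\label{eq:signs}
\kappa>\beta\ \text{ at the start of an inner arc,}\qquad\kappa<\beta\ \text{ at its end.}
\end{equation}
Sums over crossings or arcs always run over one period. For an angle $\theta_j$, we abbreviate $y_j=y(\theta_j)$, $\kappa_j=\kappa(\theta_j)$ and $\beta_j=\beta(\theta_j)$.

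We attach to every generic $R$ a vector
\begin{equation}\label{eq:G}
G(R)\coloneqq\sum_{(a,a')\text{ inner arc}}\big(y(a)-y(a')\big)=\sum_{(a,a')\text{ outer arc}}\big(y(a')-y(a)\big)
\end{equation}
and a quadratic form
\[
Q_R\coloneqq\sum_{\theta\text{ crossing}}q_\theta\,,\qquad q_\theta(e)\coloneqq\frac{\ip{u(\kappa(\theta))}{e}\,\ip{u(\beta(\theta))}{e}}{|\sin(\kappa(\theta)-\beta(\theta))|}\,.
\]
Neither depends on the kernel. They control the gradient and the Hessian as follows.

\begin{lemma}\label{lem:layers}
Let $k$ be an admissible kernel.
\begin{enumerate}[label=(\roman*)]
\item $\nabla V(0)=0$ if and only if $\int_0^\infty k'(R)\,G(R)\,dR=0$.
\item If $Q_R$ is positive semidefinite for every generic $R$, then $\Hess(V)(0)$ is negative definite.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $J$ be the rotation by $-\frac\pi2$, so that $\nu\,dS=Jy'\,d\theta$. Integrating \eqref{eq:gradient} by parts and using \eqref{eq:area}, we get
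\[
\nabla V(0)=J\int_0^{2\pi}k'(r)\,r'\,y\,d\theta=-J\int_0^\infty k'(R)\,G(R)\,dR\,,
\]
which gives (i).

For (ii), fix $e\neq0$ and let $w\coloneqq|\nabla N(y)|\,|y'|\,\ip{u(\kappa)}{e}\ip{u(\beta)}{e}$. By \eqref{eq:hessian}, we have $\ip{\Hess(V)(0)e}{e}=\int_0^{2\pi}k'(r)\,w\,d\theta$. By \eqref{eq:rprime}, $w\geq0$ where $r'=0$, and $w/|r'|=q_\theta(e)$ elsewhere. Hence \eqref{eq:area} shows that $\int_0^{2\pi}f(r)\,w\,d\theta\geq0$ for every continuous $f\geq0$. We take $f(R)=-k'(R)-mR$, where $m>0$ is the minimum of $-k'(R)/R$ on the range of $r$. This yields
\[
\ip{\Hess(V)(0)e}{e}\leq-m\int_0^{2\pi}r\,w\,d\theta=-\frac m2\int_{\partial K}\ip{\nabla(N^2)}{e}\ip{\nu}{e}\,dS\,.
\]
Up to a positive factor, the last integral is the integral, over all chords of $K$ parallel to $e$, of the increment of $\ip{\nabla(N^2)}{e}$ along the chord. This increment is nonnegative since $N^2$ is convex. It is positive for chords passing close to the origin, because $N^2$ is larger at both endpoints of such a chord than at some point in between.
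\end{proof}

\subsection{Decomposing the Hessian}\label{subsec:hessian}
Each form $q_\theta$ is indefinite, so we group the crossings in pairs.

\begin{definition}
An inner or outer arc $(\theta_1,\theta_2)$ is \term{exceptional} if $\pi$ lies strictly between $\kappa_2-\kappa_1$ and $\beta_2-\beta_1$.
\end{definition}

By \eqref{eq:signs}, this means $\kappa_2-\kappa_1<\pi<\beta_2-\beta_1$ for an inner arc, and $\beta_2-\beta_1<\pi<\kappa_2-\kappa_1$ for an outer arc.

\begin{lemma}\label{lem:pair}
If an arc $(\theta_1,\theta_2)$ is not exceptional, then $q_{\theta_1}+q_{\theta_2}$ is positive semidefinite. Consequently, $Q_R$ is positive semidefinite unless there are both an exceptional inner arc and an exceptional outer arc at level $R$.
\end{lemma}
\begin{proof}
Let $\tau\coloneqq\kappa_2-\kappa_1$, $\phi\coloneqq\beta_2-\beta_1$ and $\gamma_j\coloneqq|\kappa_j-\beta_j|\in(0,\pi)$. The form $q_{\theta_1}+q_{\theta_2}$ is given by the matrix
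\[
S=\frac{u(\kappa_1)\,u(\beta_1)^\top}{\sin\gamma_1}+\frac{u(\kappa_2)\,u(\beta_2)^\top}{\sin\gamma_2}\,.
\]
By \eqref{eq:signs}, the differences $\kappa_1-\beta_1$ and $\kappa_2-\beta_2$ have opposite signs. Hence $\gamma_1+\gamma_2=|\phi-\tau|$, and $S_{21}-S_{12}=\sum_j\sin(\kappa_j-\beta_j)/\sin\gamma_j=0$. So $S$ is symmetric, with
\[
\tr S=\cot\gamma_1+\cot\gamma_2=\frac{\sin|\phi-\tau|}{\sin\gamma_1\sin\gamma_2}\,,\qquad\det S=\frac{\sin\tau\,\sin\phi}{\sin\gamma_1\sin\gamma_2}\,.
\]
As the arc is not exceptional, $\tau$ and $\phi$ both lie in $[0,\pi]$ or both lie in $[\pi,2\pi]$. In either case the trace and the determinant are nonnegative.

For the last statement, note that every crossing is an endpoint of exactly one inner arc and of exactly one outer arc.
\end{proof}

\begin{example}\label{ex:corner}
Let $N$ be the Euclidean norm, and let $K$ be a square of side $3$ with the origin close to one of its vertices. At level $R=1$ there is a single inner arc, with $\kappa_2-\kappa_1=\frac\pi2$ and $\beta_2-\beta_1$ close to $\frac{3\pi}2$. Thus $Q_1$ is indefinite. This failure of concavity near a vertex is what we will use in Section \ref{subsec:many}.
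\end{example}

\subsection{Exceptional arcs and the gradient}\label{subsec:gradient}
We now prove that the situation left open by Lemma \ref{lem:pair} does not occur at a critical point.

\begin{proposition}\label{prop:ascent}
Suppose that at some generic level $R$ there are both an exceptional inner arc and an exceptional outer arc. Then there is a linear functional $\sigma$ on $\R^2$ such that $\sigma(G(\rho))\geq0$ for all generic $\rho$, with strict inequality for all generic $\rho$ in a nonempty open interval. In particular, $\nabla V(0)\neq0$ for every admissible kernel.
\end{proposition}
\begin{proof}
The last claim follows from the first and Lemma \ref{lem:layers}(i). We prove the first in four steps.

\smallskip\noindent
\textbf{Step 1. The two arcs are adjacent.}
Let $(\theta_1,\theta_2)$ be an exceptional inner arc. Then $\beta_2-\beta_1>\pi$, and hence $\theta_2-\theta_1>\pi$ by \eqref{eq:symmetry}. After a shift by a multiple of $2\pi$, an exceptional outer arc can be written as $(\theta_3,\theta_0+2\pi)$ with $\theta_0\leq\theta_1<\theta_2\leq\theta_3$, and then $\kappa_3-\kappa_0<\pi$.

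If $\theta_2<\theta_3$, then an inner arc starts at some $\theta\in(\theta_2,\theta_3)$, and \eqref{eq:signs} gives $\kappa_3\geq\kappa(\theta)>\beta(\theta)\geq\beta_2$. Thus
\begin{equation}\label{eq:kappa3}
\theta_2<\theta_3\quad\Longrightarrow\quad\beta_2<\kappa_3<\beta_3\,.
\end{equation}
Likewise, $\theta_0<\theta_1$ implies $\kappa_0<\beta_1$. These cannot both happen, as we would get $\kappa_3-\kappa_0>\beta_2-\beta_1>\pi$. After applying a reflection to $K$ and $B$ if necessary, we may therefore assume $\theta_0=\theta_1$. With $\theta_4\coloneqq\theta_1+2\pi$, we have
\begin{equation}\label{eq:config}
\theta_1<\theta_2\leq\theta_3<\theta_4<\theta_2+\pi\,,\qquad\kappa_3-\kappa_1<\pi\,,\qquad\beta_4-\beta_2<\pi\,,
\end{equation}
with $r<R$ on $(\theta_1,\theta_2)$ and $r>R$ on $(\theta_3,\theta_4)$.

\smallskip\noindent
\textbf{Step 2. The functional.}
We let $\sigma\coloneqq-\ip{u(\psi)}{\cdot}$, with $\psi$ chosen as follows. If $\theta_2=\theta_3$, we take
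\[
\max\{\kappa_2,\beta_4-\pi\}<\psi<\min\{\beta_2,\kappa_1+\pi\}\,,
\]
which is possible by \eqref{eq:signs} and \eqref{eq:config}. If $\theta_2<\theta_3$, we take $\psi\coloneqq\beta_2$. In both cases, using \eqref{eq:kappa3} in the second, we have
\[
[\kappa_1,\kappa_2]\subseteq(\psi-\pi,\psi)\,,\qquad[\beta_2,\beta_4]\subseteq[\psi,\psi+\pi)\,,\qquad\beta_3>\psi\,.
\]
By \eqref{eq:linear} and \eqref{eq:symmetry}, it follows that:
\begin{enumerate}[label=(\alph*)]
\item $\sigma\circ y$ is decreasing on $[\theta_1,\theta_2]$.
\item $\sigma\circ b$ is nondecreasing on $[\theta_2,\theta_4]$ and strictly increasing on $[\theta_3,\theta_4]$.
\item If $\theta_2<\theta_3$, then $\sigma\circ b$ is nonincreasing on $[\theta_2-\pi,\theta_2]$.
\end{enumerate}

Let $\rho$ be generic, and recall that $y=\rho b$ at the crossings at level $\rho$. If $\rho\geq R$, then all outer arcs at level $\rho$ lie in $[\theta_2,\theta_4]$ modulo $2\pi$. So $\sigma(G(\rho))\geq0$ by \eqref{eq:G} and (b), with strict inequality if $R<\rho<\max_{[\theta_3,\theta_4]}r$.

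Assume from now on that $\rho<R$. Modulo $2\pi$, every inner arc at level $\rho$ lies either in $(\theta_1,\theta_2)$ or in $(\theta_2,\theta_3)$, and we call it of the \emph{first} or \emph{second kind} accordingly. By (a), arcs of the first kind contribute nonnegatively to $\sigma(G(\rho))$. We may therefore assume that there is an arc of the second kind, and in particular that $\theta_2<\theta_3$. We will show that a single arc of the first kind outweighs all arcs of the second kind.

\smallskip\noindent
\textbf{Step 3. Arcs of the second kind.}
As $0<\theta_3-\theta_2<\pi$, there is a linear functional $\lambda$ with $\lambda(y_2)=\lambda(y_3)=1$. It has the following properties:
\begin{enumerate}[label=(\alph*),start=4]
\item $\lambda\circ y\geq1$ on $[\theta_2,\theta_3]$.
\item Every $v\in RB$ with $\lambda(v)>1$ has polar angle in $(\theta_2,\theta_3)$.
\item On $[\theta_1,\theta_2]$, the function $\lambda\circ y$ is nondecreasing and takes values in $[-1,1]$.
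\end{enumerate}
Property (d) holds because $K$ contains the triangle with vertices $0,y_2,y_3$. For (e), the point $v/\lambda(v)$ is an interior point of $RB$ on the line through the boundary points $y_2,y_3$ of $RB$, so it lies strictly between them. For (f), note that $y_3-y_2=\int_{\theta_2}^{\theta_3}y'\,d\theta$ and $\kappa_3-\kappa_2<\pi$. So $y_3-y_2$ is a positive multiple of $u(\omega+\frac\pi2)$ for some $\omega\in[\kappa_2,\kappa_3]$, and $\lambda$ is a positive multiple of $\ip{u(\omega)}{\cdot}$. On $[\theta_1,\theta_2]$ we have $0\leq\omega-\kappa\leq\kappa_3-\kappa_1<\pi$, which gives the monotonicity by \eqref{eq:linear}. Finally, $\lambda(y_2)=1$, and $\lambda(y_1)\geq-1$ by (e), because $-y_1\in RB$ has polar angle $\theta_1+\pi\in(\theta_1,\theta_2)$.

Consider the set
\[
I\coloneqq\{\theta\in[\theta_1,\theta_4]:\lambda(\rho\,b(\theta))>1\}\,.
\]
On an arc of the second kind, $\lambda(\rho b)=\frac\rho r\lambda(y)>1$ by (d). Hence $I$ contains all these arcs and is nonempty. By (e) and the convexity of $B$, it is an open subinterval of $(\theta_2,\theta_3)$. In particular, for every $c\in[-1,1]$ the line $\{\lambda=c\}$ meets the interior of $\rho B$. Let $\ell(c)$ be the length of the interval $\sigma(\rho B\cap\{\lambda=c\})$. This is a constant multiple of the length of the chord $\rho B\cap\{\lambda=c\}$. As $B$ is convex and symmetric, $\ell$ is concave and even, so
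\begin{equation}\label{eq:chords}
\ell(c)\geq\ell(1)\qquad\text{for all }c\in[-1,1]\,.
\end{equation}
By (b), $\sigma\circ b$ is nondecreasing on $I$. Therefore the total contribution of the arcs of the second kind to $\sigma(G(\rho))$ is at least $-\ell(1)$.

\smallskip\noindent
\textbf{Step 4. The compensating arc.}
By \eqref{eq:config}, the antipodal interval $I-\pi$ is contained in $(\theta_2-\pi,\theta_2)\subseteq(\theta_1,\theta_2)$. On $I-\pi$ we have $\lambda(\rho b)<-1\leq\lambda(y)$ by (f), and hence $r<\rho$. So $I-\pi$ lies in an arc $(a,a')$ of the first kind. Let $c\coloneqq\lambda(y(a))$. By (f), $c\in[-1,1]$ and $\lambda(y(a'))\geq c$.

Consider the connected component of $\{\theta\in\R:\lambda(\rho\,b(\theta))<c\}$ that contains $I-\pi$. It contains neither $a$ nor $a'$, so it lies in $(a,a')$. The equation $\lambda(\rho b)=c$ has exactly two solutions per period, and $a$ is one of them. Hence the component has the form $(a,a'')$, with $\theta_2-\pi<a''\leq a'\leq\theta_2$. By (c),
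\[
\sigma\big(y(a)-y(a')\big)\geq\sigma\big(\rho\,b(a)-\rho\,b(a'')\big)=\ell(c)\,.
\]
To check the sign in the last equality, write $I-\pi=(\eta,\eta')$. The vector $b(a)-b(a'')$ is a positive multiple of $b(\eta)-b(\eta')$, since these are parallel chords of $B$ that cut off nested arcs, and $\sigma(b(\eta)-b(\eta'))\geq0$ by (c).

Adding up all contributions, we obtain $\sigma(G(\rho))\geq\ell(c)-\ell(1)\geq0$ by \eqref{eq:chords}.
\end{proof}

\subsection{Main theorem on planar convex bodies}\label{subsec:main}
To pass from local to global information, we use Courant's mountain pass theorem \cite[Chapter II, Theorem 1.1]{Str}: if a $C^1$ function on $\R^n$ tends to $-\infty$ at infinity and has two distinct strict local maximum points, then it has a critical point that is not a local maximum point.

\begin{theorem}\label{thm:plane}
Let $K\subseteq\R^2$ be a convex body, $N$ a norm and $k$ an admissible kernel. Then $V$ has exactly one local maximum point $x_*$ in $\R^2$. This point lies in $\intt(K)$, it is the only critical point of $V$ there, and $\Hess(V)(x_*)$ is negative definite.
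\end{theorem}
\begin{proof}
By Proposition \ref{prop:ascent} and Lemmas \ref{lem:pair} and \ref{lem:layers}(ii), the Hessian of $V$ is negative definite at every critical point in $\intt(K)$.

Next, we check that Lemma \ref{lem:escape} applies to every $x\notin\intt(K)$. The polar angles of the points of $\intt(K)-x$ form an interval $(\theta_-,\theta_+)$ of length at most $\pi$. Let $\beta_-$ and $\beta_+$ be the infimum and the supremum of $\beta$ on this interval. Then $\beta_+-\beta_-\leq\pi$ by \eqref{eq:symmetry}, while $\beta_+-\frac\pi2<\theta_+$ and $\beta_-+\frac\pi2>\theta_-$ by \eqref{eq:acute}. Hence there is
\[
\zeta\in(\theta_-,\theta_+)\cap\big[\beta_+-\tfrac\pi2,\beta_-+\tfrac\pi2\big]\,,
\]
and a suitable positive multiple $z$ of $u(\zeta)$ satisfies the hypotheses of the lemma. Thus all local maximum points and all critical points of $V$ lie in $\intt(K)$.

As $V$ attains its maximum, it remains to exclude two distinct critical points $x',x''\in\intt(K)$. By \eqref{eq:truncation}, they remain critical if $k$ is replaced by $k_\delta$ for small $\delta$, so we may assume that $k$ is tame. We may also assume that $k$ is affine beyond the $N$-diameter of $K$, since these values of $k$ do not affect $V$ on $K$. Now $V$ is of class $C^1$ on $\R^2$ and tends to $-\infty$ at infinity. The first two paragraphs apply to the modified kernel and show that all critical points, including $x'$ and $x''$, are strict local maximum points. This contradicts the mountain pass theorem.
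\end{proof}

For kernels with no regularity and no strict monotonicity, the following statement survives.

\begin{corollary}\label{cor:connected}
Let $K\subseteq\R^2$ be a convex body, $N$ a norm, and $k\colon(0,\infty)\to[0,\infty)$ a nonincreasing function such that $k\circ N$ is integrable on $\R^2$. Then the set $\{x:\int_Kk(N(y-x))\,dy>c\}$ is connected for every $c\geq0$.
\end{corollary}
\begin{proof}
Denote the integral by $V(x)$. Choose positive admissible kernels $k_j$ with $k_j\circ N\to k\circ N$ in $L^1(\R^2)$. Their potentials $V_j$ vanish at infinity and converge uniformly to $V$. Given $x',x''\in\{V>c\}$, pick $c'$ with $c<c'<\min\{V(x'),V(x'')\}$. For large $j$ we have $x',x''\in\{V_j>c'\}\subseteq\{V>c\}$. Every component of the bounded open set $\{V_j>c'\}$ contains a local maximum point of $V_j$, so this set is connected by Theorem \ref{thm:plane}.
\end{proof}

\section{Higher dimensions}\label{sec:higher}

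From now on, $N$ is the Euclidean norm. Section \ref{subsec:revolution} answers (Q1), Section \ref{subsec:many} gives the counterexamples to (Q2), and Section \ref{subsec:limitations} states what our results leave undecided.

\subsection{Bodies of revolution}\label{subsec:revolution}
A \term{convex body of revolution} is, in suitable coordinates, a convex body of the form
\[
K=\{(s,w)\in[s_-,s_+]\times\R^{n-1}:|w|\leq\omega(s)\}
\]
with $\omega$ concave. By Lemma \ref{lem:reflection}, only points on the axis are of interest.

\begin{proposition}\label{prop:axis}
Let $K\subseteq\R^n$ be a convex body of revolution and let $x\in\intt(K)$ lie on its axis. Then there is $\mu\in\R$ such that $\partial_1^2V(x)<\mu\,\partial_1V(x)$ for every admissible kernel.
\end{proposition}
\begin{proof}
Assume $x=0$, and parametrize a meridian of $\partial K$ as
\[
(s(\theta),t(\theta))=r(\theta)(\cos\theta,\sin\theta)\,,\qquad\theta\in[0,\pi]\,,
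\]
where $t=|w|$ is the distance to the axis. Below we only consider angles in $(0,\pi)$ at which the Lipschitz function $r$ is differentiable. Reversing the axis only changes the sign of $\mu$, so we may assume that $t$ attains its maximum at some $\theta_0\leq\frac\pi2$. By convexity, $t'\geq0$ on $(0,\theta_0)$ and $t'\leq0$ on $(\theta_0,\pi)$. We will use that $r'=s'\cos\theta+t'\sin\theta$, and that $t'/(ts')=(\log\omega)'(s)$ wherever $s'\neq0$.

Where $r'\neq0$, define
\begin{equation}\label{eq:lambda}
L\coloneqq\frac{t'\cos\theta}{t\,r'}=\frac{\cos\theta}{r}+\frac{\cos^2\theta}{r'\sin\theta}\,.
\end{equation}
On $(\theta_0,\frac\pi2)$, the inequality $t'\leq0$ forces $r'<0$, and then $s'<0$ and $r'\leq s'\cos\theta<0$. Hence
\begin{equation}\label{eq:front}
0\leq L\leq\min\Big\{\frac{\cos\theta}r,\,(\log\omega)'(s)\Big\}\qquad\text{on }(\theta_0,\tfrac\pi2)\,.
\end{equation}
Let $L_*$ be the supremum of $L$ on this interval, with $L_*\coloneqq0$ if $\theta_0=\frac\pi2$, and let $\mu\coloneqq(n-1)L_*$.

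Let $C$ be the total measure of the unit sphere of $\R^{n-1}$. By Lemma \ref{lem:derivatives} and an integration by parts,
\[
\partial_1V(0)=\frac{C}{n-1}\int_0^\pi k'(r)\,r'\,t^{n-1}d\theta\,,\qquad\partial_1^2V(0)=C\int_0^\pi k'(r)\,t^{n-2}\,t'\cos\theta\,d\theta\,.
\]
Therefore
\[
\partial_1^2V(0)-\mu\,\partial_1V(0)=C\int_0^\pi k'(r)\,E\,d\theta\,,\qquad E\coloneqq t^{n-2}\big(t'\cos\theta-L_*\,t\,r'\big)\,.
\]
Where $r'=0$ we have $E=t^{n-2}r\cos^2\theta\geq0$, and elsewhere
\begin{equation}\label{eq:E}
\frac{E}{|r'|}=\sign(r')\,t^{n-1}\,(L-L_*)\,.
\end{equation}

We first show that $E\geq0$ on $(\theta_0,\pi)$. On $(\theta_0,\frac\pi2)$ this is the definition of $L_*$. On $(\frac\pi2,\pi)$ we have $t'\cos\theta\geq0$, so the claim is clear if $r'\leq0$ or $L_*=0$. If $r'>0$, then $0<r'\leq s'\cos\theta$, and hence $L\geq(\log\omega)'(s)$. Here $s<0$, whereas $s>0$ in \eqref{eq:front}. As $\log\omega$ is concave, we get $L\geq L_*$, as required.

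On $(0,\theta_0)$ we also have $t'\cos\theta\geq0$. So $E$ can only be negative at angles $a<\theta_0$ with $r'(a)>0$. Fix a generic level $R\notin\{r(\theta_0),r(\frac\pi2)\}$ and such an angle $a\in r^{-1}(R)$. By \eqref{eq:lambda}, $L(a)\geq\cos(a)/R>0$. We distinguish two cases.

\smallskip\noindent
\textbf{Case 1.} There is no point of $r^{-1}(R)$ in $(a,\frac\pi2)$. Then $r>R$ on this interval, so \eqref{eq:front} gives $L_*\leq\cos(a)/R\leq L(a)$. Hence $E(a)\geq0$.

\smallskip\noindent
\textbf{Case 2.} The next point $a'$ of $r^{-1}(R)$ lies in $(a,\frac\pi2)$. Then $r'(a')<0$, so $E(a')\geq0$, that is, $L(a')\leq L_*$. Moreover, $t(a')=R\sin a'\geq t(a)$, and \eqref{eq:lambda} gives $L(a')\leq\cos(a')/R\leq L(a)$. By \eqref{eq:E},
\[
\frac{E(a)}{|r'(a)|}+\frac{E(a')}{|r'(a')|}\geq t(a)^{n-1}\big(L(a)-L(a')\big)\geq0\,.
\]

\smallskip
Distinct angles $a$ have distinct partners $a'$, and all of them lie in $(0,\frac\pi2)$. Thus $\int_0^{\pi/2}k'(r)E\,d\theta\leq0$ by \eqref{eq:area}. On $(\frac\pi2,\pi)$ we have $E\geq0$, and $E>0$ near $\pi$, since $r'$ is bounded, $t\to0$ and $t'\cos\theta\to r(\pi)>0$. Hence $\int_0^\pi k'(r)E\,d\theta<0$.
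\end{proof}

\begin{theorem}\label{thm:revolution}
Let $K\subseteq\R^n$ be a convex body of revolution and $k$ an admissible kernel. Then $V$ has exactly one local maximum point. This point lies in $\intt(K)$, it is the only critical point of $V$ there, and it is nondegenerate. In particular, $K$ has a unique $k$-center.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:reflection}, all local maximum points and critical points lie on the axis. By Lemma \ref{lem:escape}, applied with $z$ parallel to the axis, they lie in $\intt(K)$. Consider the restriction of $V$ to the open segment in which the axis meets $\intt(K)$. By Proposition \ref{prop:axis}, its second derivative is negative at each of its critical points, so it has at most one. As $V$ attains its maximum, there is exactly one.

By symmetry, the Hessian of $V$ at this point is diagonal. Its first entry is negative by Proposition \ref{prop:axis}. If $e$ is a unit vector orthogonal to the axis, then $\ip{y}{e}\ip{\nu}{e}$ is nonnegative on $\partial K$ and its integral is the volume of $K$. So the other diagonal entries are negative by \eqref{eq:hessian}.
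\end{proof}

\subsection{Polytopes with many centers}\label{subsec:many}
Our examples are thin plates over a square. A wide Gaussian sees only the square, and produces a potential that is strictly convex along the diagonal near a vertex. A narrow Gaussian sees only the thickness of the plate, which can be any concave function. We play the two effects against each other.

Let $P\coloneqq[0,3]^2$ and $\gamma_\eta(r)\coloneqq(2\pi\eta^2)^{-1}e^{-r^2/(2\eta^2)}$. With $\varphi$ the standard normal density on $\R$, we have
\[
U(x)\coloneqq\int_P\gamma_1(|y-x|)\,dy=g(x_1)\,g(x_2)\,,\qquad g(\tau)\coloneqq\int_{\tau-3}^{\tau}\varphi\,.
\]

\begin{lemma}\label{lem:profile}
Let $M\geq2$. There exist $\varepsilon>0$, pairwise disjoint closed discs $D_1,\dots,D_M\subseteq\intt(P)$ with centers $p_1,\dots,p_M$, and concave piecewise affine functions $\chi_a$ on $\R^2$, depending affinely on
\[
a\in\Delta\coloneqq\{a\in\R^M_{\geq0}:a_1+\dots+a_M=\varepsilon\}\,,
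\]
such that for every $a\in\Delta$:
\begin{enumerate}[label=(\roman*)]
\item $(U+\chi_a)(p_i)=a_i$ for all $i$.
\item $U+\chi_a\leq\frac{\varepsilon}{2M}$ on $P\setminus\bigcup_{i\colon a_i>0}D_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\varphi(0)>0.39$, $\varphi(3)<0.01$ and $g(0)<\frac12$, we have
\[
(g^2)''(0)=2\big(\varphi(0)-\varphi(3)\big)^2-6\,\varphi(3)\,g(0)>0\,.
\]
Choose $0<\tau_1<\dots<\tau_M<3$ such that $g^2$ is strictly convex on $[0,\tau_M]$, and let $p_i\coloneqq(\tau_i,\tau_i)$. Let $h_i\colon\R^2\to\R$ be the continuous function that is piecewise affine in $\frac12(x_1+x_2)$, has breakpoints only at $\tau_2,\dots,\tau_{M-1}$, and satisfies $h_i(p_i)=1$ and $h_i(p_j)=0$ for $j\neq i$. Let $d(x)$ be the distance from $x$ to the segment $[p_1,p_M]$ in the maximum norm, which is a convex piecewise affine function. For $a\in\R^M$, define
\[
\chi_a\coloneqq\sum_{i=1}^M\big(a_i-g(\tau_i)^2\big)\,h_i-A\,d\,,
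\]
with a constant $A>0$. Then (i) holds. By the strict convexity of $g^2$, the function $\chi_a$ is concave for all small $a$, and on $[p_1,p_M]$ we have $U+\chi_0\leq0$ with equality only at the points $p_i$. We take $A$ larger than the Lipschitz constant of $U-\sum_ig(\tau_i)^2h_i$ in the maximum norm. Then $U+\chi_0<0$ on $P\setminus\{p_1,\dots,p_M\}$.

Choose the discs so small that $h_j\leq\frac1{2M}$ on $D_i$ for $j\neq i$. If $a\in\Delta$ and $a_i=0$, then $U+\chi_a\leq\sum_{j\neq i}a_jh_j\leq\frac\varepsilon{2M}$ on $D_i$. Finally, $U+\chi_0$ has a negative maximum on $P\setminus\bigcup_i\intt(D_i)$. For small $\varepsilon$ we thus have $U+\chi_a\leq0$ on this set for all $a\in\Delta$, which gives (ii).
\end{proof}

To make several local maxima equally high, we use the lemma of Knaster, Kuratowski and Mazurkiewicz \cite{KKM}: if $C_1,\dots,C_M\subseteq\Delta$ are closed and every $a\in\Delta$ lies in some $C_i$ with $a_i>0$, then $C_1\cap\dots\cap C_M\neq\varnothing$.

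\begin{theorem}\label{thm:many}
Let $n\geq3$ and $M\geq2$. There exist $\Lambda,\eta>0$ and an $n$-dimensional convex polytope $K\subseteq\R^n$ that has at least $M$ distinct $k$-centers for the kernel $k=\gamma_1+\Lambda\gamma_\eta$.
\end{theorem}
\begin{proof}
We keep the notation of Lemma \ref{lem:profile}. For small parameters $\delta,\eta,\varrho>0$, let $\Lambda\coloneqq\frac1{(n-2)\delta}$ and
\[
K_a\coloneqq\big\{(y,w)\in P\times\R^{n-2}:|w_j|\leq\varrho\,(1+\delta\chi_a(y))\text{ for all }j\big\}\,,\qquad a\in\Delta\,.
\]
We take $\delta$ so small that $|\chi_a|<\Lambda$ on $P$ for all $a\in\Delta$. Then $1+\delta\chi_a>0$ on $P$, and $K_a$ is an $n$-dimensional convex polytope. Let $V_a$ be its potential. Every $k$-center lies in $K_a$, because replacing an exterior point by its nearest point in $K_a$ decreases the distance to all points of $K_a$. By Lemma \ref{lem:reflection}, every $k$-center also satisfies $w=0$. So the $k$-centers of $K_a$ are the points $(x,0)$ such that $x$ maximizes
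\[
W_a(x)\coloneqq(2\varrho)^{2-n}\,V_a(x,0)-\Lambda
\]
over $P$.

Let $f_a\coloneqq(1+\delta\chi_a)^{n-2}$ and $m_\eta(x)\coloneqq\int_{\R^2\setminus P}\gamma_\eta(|y-x|)\,dy$. As $\varrho\to0$, the function $W_a(x)$ converges, uniformly in $(x,a)\in P\times\Delta$, to
\[
W_a^0(x)\coloneqq\int_Pf_a(y)\,\gamma_1(|y-x|)\,dy+\int_P\Lambda\,(f_a(y)-1)\,\gamma_\eta(|y-x|)\,dy-\Lambda\,m_\eta(x)\,.
\]
On $P$ we have $f_a=1+O(\delta)$ and $\Lambda(f_a-1)=\chi_a+O(\delta)$, and the functions $\chi_a$ are uniformly Lipschitz. Hence
\[
W_a^0=U+\chi_a-(\Lambda+\chi_a)\,m_\eta+O(\delta)+O(\eta)\qquad\text{on }P\,,
\]
with implied constants independent of $x$, $a$, $\delta$ and $\eta$. The term $(\Lambda+\chi_a)m_\eta$ is nonnegative, and for fixed $\delta$ it tends to zero at each $p_i$ as $\eta\to0$. Choosing first $\delta$, then $\eta$ and then $\varrho$ small enough, we obtain for all $a\in\Delta$ that
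\[
W_a\leq U+\chi_a+\frac\varepsilon{5M}\quad\text{on }P\,,\qquad W_a(p_i)\geq a_i-\frac\varepsilon{5M}\quad\text{for all }i\,.
\]
Some $a_i$ is at least $\frac\varepsilon M$, so $\max_PW_a\geq\frac{4\varepsilon}{5M}$. On the other hand, Lemma \ref{lem:profile}(ii) gives $W_a\leq\frac{7\varepsilon}{10M}$ outside the discs $D_i$ with $a_i>0$. Therefore, the closed sets
\[
C_i\coloneqq\Big\{a\in\Delta:\max_{D_i}W_a=\max_PW_a\Big\}
\]
satisfy the hypothesis of the Knaster--Kuratowski--Mazurkiewicz lemma. For $a$ in their intersection, $K_a$ has a $k$-center in each of the disjoint sets $D_i\times\{0\}$.
\end{proof}

\begin{remark}\label{rk:logconcave}
The last part of the proof applies equally to $W_a^0$. For $n=3$, it shows that the planar convolution $x\mapsto\int_Pf_a(y)\,k(|y-x|)\,dy$ has disconnected superlevel sets for some $a$, although $f_a$ is concave and positive on $P$. So Theorem \ref{thm:plane} and Corollary \ref{cor:connected} do not extend from uniform to log-concave densities.
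\end{remark}

\subsection{Limitations}\label{subsec:limitations}
Theorem \ref{thm:many} shows that for $n\geq3$ a positive answer to (Q2) requires a restriction on the kernel, and that monotonicity of $k'(r)/r$ is not enough. We do not characterize the kernels for which uniqueness does hold. Our construction uses a kernel with two widely separated length scales, which depends on $M$. It therefore says nothing about the power kernels \eqref{eq:power} with $n\geq3$ and $1<\alpha<n+1$, for which the present paper gives uniqueness only for bodies of revolution.

\end{document}
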